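\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand*{\div}{\operatorname{div}}
\newcommand*{\curl}{\operatorname{curl}}
\newcommand*{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\wt}{\widetilde}
\newcommand*{\wh}{\widehat}

\begin{document}

\title[Euler--Maxwell without the normal structure]{Global solutions of the planar incompressible Euler--Maxwell system without the normal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global weak solutions of the incompressible Euler--Maxwell system in the plane for large three-component data, provided the speed of light $c$ exceeds a threshold determined by the data. No geometric structure is imposed. The solutions satisfy the energy identity and bounds which are uniform in time and in $c$. As $c\to\infty$, they converge along subsequences to solutions of the fully coupled inviscid resistive magnetohydrodynamic system. The earlier global theory required a magnetic field normal to the plane, in which case the Lorentz force disappears in this limit.

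In the general case, Ohm's law contains a component of the velocity for which only Lebesgue norms are controlled, although the vorticity equation requires more than one derivative of the electromagnetic field. The missing derivatives are recovered from a nonresonance identity for quantities transported more slowly than light.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the incompressible Euler--Maxwell system
\begin{equation}\label{EM}
\begin{cases}
\begin{aligned}
&\partial_t u+u\cdot\nabla u+\nabla\Pi=j\times B, &\div u&=0,\\
&\tfrac1c\partial_tE-\nabla\times B=-j, &\div E&=0,\\
&\tfrac1c\partial_tB+\nabla\times E=0, &\div B&=0,\\
&j=\sigma\big(cE+P(u\times B)\big), &&
\end{aligned}
\end{cases}
\end{equation}
which models an inviscid plasma of conductivity $\sigma>0$. The constant $c$ is the speed of light and $P$ is Leray's projector. The velocity $u$, the electromagnetic field $(E,B)$ and the current $j$ depend on $(t,x)\in[0,\infty)\times\R^2$ and take values in $\R^3$. Smooth solutions obey the energy identity
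\begin{equation}\label{energy}
\norm{(u,E,B)(t)}_{L^2}^2+\frac2\sigma\int_0^t\norm{j}_{L^2}^2\,dt'=\norm{(u_0,E_0,B_0)}_{L^2}^2 .
\end{equation}

We separate horizontal and vertical components by writing
\[
u=(v,w),\qquad E=(F,e),\qquad B=(H,b),\qquad j=(j_h,j_3),
\]
where $v,F,H,j_h$ take values in $\R^2$. With $D_t=\partial_t+v\cdot\nabla$ and $\omega=\curl v$, the fluid equations become
\begin{equation}\label{fluid}
D_t\omega=H\cdot\nabla j_3-j_h\cdot\nabla b,\qquad D_tw=j_h^\perp\cdot H,
\end{equation}
and the nonlinear term in Ohm's law is
\begin{equation}\label{G}
G=P(u\times B)=(G_h,G_3),\qquad G_h=P(wH^\perp-bv^\perp),\qquad G_3=v^\perp\cdot H .
\end{equation}

Ars\'enio and Houamed \cite{AH} proved that \eqref{EM} has global solutions, for $c$ large, under the \emph{normal structure}
\begin{equation}\label{normal}
w=0,\qquad e=0,\qquad H=0 .
\end{equation}
They observed that this structure removes the Lorentz force from the limit $c\to\infty$, and the Alfv\'en waves with it. They singled out the removal of \eqref{normal} as a significant problem (see the remark after Corollary 1.2 in \cite{AH}). We solve the existence part of this problem.

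\subsection{Main results}

Weak solutions are understood in the sense of distributions.

\begin{thm}\label{main}
Let $\sigma>0$, $p\in(2,\infty)$ and $s>1$. Consider divergence-free fields $u_0,E_0,B_0:\R^2\to\R^3$ such that
\[
u_0\in H^1\cap W^{1,p},\qquad (E_0,B_0)\in H^s,\qquad H_0\in\dot H^{-1},
\]
where $H_0$ is the horizontal part of $B_0$. There are $p_*\in(2,p]$, depending only on $p$ and $s$, and $c_0>0$, depending only on $\sigma,p,s$ and the above norms, with the following property. For every $c>c_0$, the system \eqref{EM} has a global weak solution $(u,E,B)\in C([0,\infty);L^2)$ with these data. It satisfies \eqref{energy} for all $t\geq0$ and, uniformly in $c>c_0$,
\begin{equation}\label{bounds}
\begin{gathered}
v\in L^\infty(\R^+;H^1\cap W^{1,p_*}),\qquad (w,b)\in L^\infty(\R^+;L^4),\qquad (e,H)\in L^\infty(\R^+;H^1),\\
H\in L^2(\R^+;L^\infty),\qquad \nabla B\in L^2(\R^+;L^2),\qquad j\in L^2(\R^+;L^4).
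\end{gathered}
\end{equation}
\end{thm}

\begin{rem}
The condition $H_0\in\dot H^{-1}$ only concerns low frequencies. It says that $H_0=\nabla^\perp A_0$ with $A_0\in L^2$. It is void under \eqref{normal}, and it holds whenever $B_0$ is integrable, by the Sobolev embedding of $\dot W^{1,1}(\R^2)$ into $L^2(\R^2)$. Without it, the proof gives a solution on any prescribed interval $[0,T]$, with a threshold $c_0$ which also depends on $T$ (see the end of Section \ref{sec:proof}).
\end{rem}

\begin{rem}
We do not prove uniqueness or propagation of smoothness, and we make no claim for $c\leq c_0$. Uniqueness in \cite{AH} rests on a pointwise bound for $\omega$, and Yudovich's class is unstable in the presence of a horizontal magnetic field \cite{H1}. For the limiting system \eqref{MHD} below, global regularity is a well-known open problem, already when $w=b=0$.
\end{rem}

The uniformity of \eqref{bounds} gives a global-in-time derivation of the system
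\begin{equation}\label{MHD}
\begin{cases}
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla\Pi=(\nabla\times B)\times B, &\div u&=0,\\
&\partial_tB-\tfrac1\sigma\Delta B=\nabla\times(u\times B), &\div B&=0,
\end{aligned}
\end{cases}
\end{equation}
in which the magnetic tension $H\cdot\nabla B$ acts on the fluid.

\begin{cor}\label{limit}
Fix data as in Theorem \ref{main} and let $(u^c,E^c,B^c)$ be the corresponding solutions. Every sequence $c\to\infty$ has a subsequence along which
\[
(v^c,E^c,B^c)\to(v,0,B)\ \text{ in }L^2_{\rm loc}([0,\infty)\times\R^2),\qquad
w^c\overset{*}{\rightharpoonup}w\ \text{ in }L^\infty(\R^+;L^2\cap L^4),
\]
where $u=(v,w)$ and $B$ form a global weak solution of \eqref{MHD} with data $(u_0,B_0)$.
\end{cor}

\begin{proof}
By \eqref{bounds}, $G^c$ is bounded in $L^\infty L^2$. Hence $cE^c=\sigma^{-1}j^c-G^c$ is bounded in $L^2_{\rm loc}L^2$. It follows that $E^c\to0$ and that $\partial_tB^c$ is bounded in $L^2_{\rm loc}H^{-1}$. The same bound holds for $\partial_tu^c$. Since $(v^c,B^c)$ is bounded in $L^2_{\rm loc}H^1$, the Aubin--Lions lemma \cite{Simon} provides the strong convergence. By Amp\`ere's equation, $j^c\rightharpoonup\nabla\times B$ in $L^2L^2$. Each of the products $v^c\otimes u^c$, $j^c\times B^c$ and $u^c\times B^c$ contains a strongly convergent factor. We can thus pass to the limit in the momentum equation and in $\partial_tB^c+\sigma^{-1}\nabla\times j^c=\nabla\times(u^c\times B^c)$. The bounds on the time derivatives preserve the initial data.
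\end{proof}

\subsection{Earlier work}

Under \eqref{normal}, global solutions are obtained in \cite{AH} for $(E_0,B_0)\in H^s$ with $s>\frac74$, and they are unique if $\omega_0$ is bounded. Their strong convergence as $c\to\infty$ is studied in \cite{AH2}. Houamed \cite{H2} recently proved local well-posedness at $s=\frac32$ for subluminal flows, again under \eqref{normal}. Outside of this structure, he showed in \cite{H1} that the system is mildly ill-posed in Yudovich's class near a constant horizontal magnetic field. The limit $c\to\infty$ in three dimensions is examined in \cite{KKL}. We know of no earlier global existence result for large solutions of \eqref{EM} in the plane with $H\neq0$.

With viscosity, global solutions are constructed in \cite{Mas,AG,AHH}, among other works. There, the viscous term controls a full derivative of every component of $u$. For \eqref{MHD} with $w=b=0$, global weak solutions in $H^1$ are classical \cite{Koz,CW}, and $L^p$ bounds on the vorticity follow from maximal parabolic regularity \cite{JNWXY}. We use the latter idea in Section \ref{sec:parabolic}.

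The principle that sources slower than light radiate smoother fields comes from the theory of the Vlasov--Maxwell system. It is due to Glassey and Strauss \cite{GS} and was formulated as a smoothing effect by Bouchut, Golse and Pallard \cite{BGP}. The time-like trace estimate of \cite{H2} is another instance of it. Lemma \ref{nonres} below is a version of this principle for transport by a rough velocity field.

\subsection{Strategy of proof}

As in \cite{AH}, we want to propagate a norm $\norm{\omega}_{L^p}$ with $p>2$, so as to keep $|v|$ far below $c$. By \eqref{fluid}, this requires slightly more than one derivative of $j_3$ and $b$ in $L^2$. Under \eqref{normal}, the source $P(bv^\perp)$ is smoother than $v$, and an estimate for the damped wave equation is enough. The two other sources in \eqref{G} are worse. The term $v^\perp\cdot H$ has only one derivative. The term $wH^\perp$ has none, because $w$ is transported by a velocity which is not known to be Lipschitz. Moreover, $H\cdot\nabla j_3$ is of the same order as $\omega$ and is not small when $c$ is large.

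We handle the last difficulty by comparing $B$ with the solution of a heat equation driven by the same source $G$. As long as the remainders are of size one, parabolic estimates bound the solution in terms of the data alone.

To show that the remainders are small, we cut the space-time frequencies along the cone $|\tau|=\sqrt c\,|\xi|$. In the slow region $|\tau|\lesssim\sqrt c\,|\xi|$, Maxwell's system is a small perturbation of the heat equation in every $L^r$, and rough sources are harmless. In the fast region only $L^2$ estimates are available, so we need derivatives of $G$. They come from Lemma \ref{nonres}: the fast part of a function $z$ is one derivative smoother than the material derivatives $D_t(v^{\otimes k}z)$. These involve the acceleration of the fluid, but not $\nabla v$. A first application of the lemma gains one derivative. A second one, after a regularization, gains the additional fraction that we need. No Strichartz estimate is used.

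\subsection{Notation}

For planar vectors, $z^\perp=(-z_2,z_1)$ and $\curl z=\partial_1z_2-\partial_2z_1$. We write $L^aL^r$ for $L^a_tL^r_x$, and $\mathcal ML^r$ for the finite measures in time with values in $L^r_x$. The norm of an intersection is the sum of the norms. The Fourier variables dual to $(t,x)$ are $(\tau,\xi)$. The operator $S_\Lambda$ is a smooth cutoff to $|\xi|\lesssim\Lambda$, and $J_\varepsilon$ is the convolution in $x$ with a standard even mollifier supported in $\{|x|\leq\varepsilon\}$. The classical estimates that we quote are stated in Appendix \ref{app}.

The dilation $(t,x)\mapsto(t/\sigma,x/\sigma)$ leaves $c$ unchanged and reduces the problem to $\sigma=1$, which is assumed from now on.

\section{Damped waves driven by subluminal sources}

\subsection{The nonresonance lemma}

Let $v$ be a bounded divergence-free field on $\R\times\R^2$. We regard $D_tz=\partial_tz+\div(vz)$ as a distribution, so that a jump of $z$ in time produces a Dirac mass.

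\begin{lem}\label{nonres}
Let $V>\norm{v}_{L^\infty}$ and $z\in L^2(\R\times\R^2)$, and set $\nu_k=D_t(v^{\otimes k}z)$. Then, almost everywhere in the cone $\{|\tau|\geq V|\xi|\}$,
\begin{equation}\label{series}
|\wh z(\tau,\xi)|\leq\frac1{|\tau|}\sum_{k\geq0}V^{-k}|\wh\nu_k(\tau,\xi)| .
\end{equation}
\end{lem}

\begin{proof}
We have $\wh\nu_k=i\tau\,\wh{v^{\otimes k}z}+i\xi\cdot\wh{v^{\otimes(k+1)}z}$. Contracting with $(i\tau)^{-1}(-\xi/\tau)^{\otimes k}$ produces a telescopic sum:
\[
\frac1{i\tau}\sum_{k<K}\Big(-\frac\xi\tau\Big)^{\otimes k}\cdot\wh\nu_k
=\wh z-\Big(-\frac\xi\tau\Big)^{\otimes K}\cdot\wh{v^{\otimes K}z}.
\]
On the cone, the $L^2$ norm of the last term is $O\big((\norm v_{L^\infty}/V)^K\big)$, which tends to zero.
\end{proof}

The terms of the series will be estimated as follows. If $V\geq1$, $N\geq1$ and $1\leq r\leq2$, then
\begin{equation}\label{gain}
\norm{\one_{\{|\tau|\geq V|\xi|,\ |\xi|\sim N\}}\frac{\wh\nu}{\tau}}_{L^2}
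\lesssim N^{\frac2r-1}\min\left\{N^{-1}\norm{\nu}_{L^2L^r},\ N^{-\frac12}\norm{\nu}_{\mathcal ML^r}\right\}.
\end{equation}
This is a consequence of Bernstein's and Minkowski's inequalities, since $\int_{|\tau|\geq V|\xi|}\tau^{-2}d\tau=2(V|\xi|)^{-1}$.

\subsection{Comparison with the heat flow}

Given a divergence-free source $G$ and divergence-free data, let
\[
\tfrac1c\partial_tE-\nabla\times B+cE=-G,\qquad \tfrac1c\partial_tB+\nabla\times E=0,\qquad j=cE+G .
\]
We define the parabolic part $B^\flat$ of the magnetic field by
\begin{equation}\label{heat}
\partial_tB^\flat-\Delta B^\flat=\nabla\times G,\qquad B^\flat(0)=B_0,
\end{equation}
and we set
\[
j^\flat=\nabla\times B^\flat,\qquad Z=c\exp(-c^2t)E_0,\qquad B^\sharp=B-B^\flat,\qquad j^\sharp=j-j^\flat-Z .
\]
Here $Z$ is an initial layer, and $B^\sharp,j^\sharp$ are the remainders. Extend all functions by zero to $t<0$ and introduce
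\[
Q_c=|\xi|^2-\frac{\tau^2}{c^2}+i\tau,\qquad Q_\infty=|\xi|^2+i\tau,\qquad
d=\frac1{Q_c}-\frac1{Q_\infty}=\frac{\tau^2}{c^2Q_cQ_\infty}.
\]
Solving the equations in Fourier variables gives
\begin{equation}\label{formulas}
\begin{aligned}
Q_c\wh B&=i\xi\times\big(\wh G-\tfrac1c\wh E_0\big)+\big(1+\tfrac{i\tau}{c^2}\big)\wh B_0,\\
Q_c\,c\wh E&=-i\tau\big(\wh G-\tfrac1c\wh E_0\big)+i\xi\times\wh B_0,\\
\wh{B^\sharp}&=d\,i\xi\times\wh G+\Big(d+\frac{i\tau}{c^2Q_c}\Big)\wh B_0-\frac{i\xi\times\wh E_0}{cQ_c},\\
\wh{j^\sharp}&=-i\tau d\,\wh G+d\,i\xi\times\wh B_0-\frac{|\xi|^2\wh E_0}{c(1+i\tau/c^2)Q_c}.
\end{aligned}
\end{equation}
The solutions on $[0,T]$ only depend on the restriction of $G$ to $[0,T]$. We are thus free to choose the extension of $G$ to $t>T$.

From now on, $c\geq16$ and
\[
V=\sqrt c,\qquad \chi=\chi_0\Big(\frac{\tau}{V|\xi|}\Big),
\]
where $\chi_0\in C_c^\infty((-2,2))$ takes values in $[0,1]$ and equals $1$ on $[-1,1]$.

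\begin{lem}\label{symbols}
The following estimates hold uniformly in $c$.
\begin{enumerate}
\item[(i)] Everywhere, $|Q_c|\geq|\tau|$, $|d|\leq c^{-2}$, $|\tau d|\leq2$, $|\xi||d|\lesssim c^{-1}$ and $\norm d_{L^2_\tau}\lesssim\min\{c^{-1},|\xi|^{-1}\}$. If $|\tau|\leq\frac c2|\xi|$, then $|Q_c|\sim|Q_\infty|\sim|\xi|^2+|\tau|$.
\item[(ii)] For $1<r<\infty$, the norms on $L^2L^r$ of the multipliers
\[
\chi\tau d,\quad\chi\xi_id,\quad\chi\xi_i\xi_ld,\quad\chi\tau\xi_id,\quad\frac{\chi\tau\xi_i}{cQ_c}
\]
are $O(c^{-1/2})$, and the norm of $\chi\xi_i\xi_l/Q_c$ is $O(1)$.
\item[(iii)] If $G=0$ and $|(\wh E_0,\wh B_0)(\xi)|\leq1$, then the spatial Fourier transforms at $\xi$ satisfy
\[
\begin{gathered}
\|\wh{j^\sharp}\|_{L^2_t}+\|\wh{B^\sharp}\|_{L^\infty_t}^2\lesssim\min\{1,|\xi|/c\},\\
\|\wh{B^\sharp}\|_{L^2_t}+\|\wh E\|_{L^2_t}\lesssim c^{-1},\qquad
\|\wh B\|_{L^2_t}\lesssim c^{-1}+|\xi|^{-1}.
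\end{gathered}
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use the elementary integrals
\begin{equation}\label{integrals}
\int_\R\frac{d\tau}{|Q_c|^2}=\int_\R\frac{d\tau}{|Q_\infty|^2}=\frac\pi{|\xi|^2},\qquad\int_\R\frac{\tau^2d\tau}{|Q_c|^2}=\pi c^2 .
\end{equation}
The last claim in (i) holds because $\operatorname{Re}Q_c\geq\frac34|\xi|^2$ when $|\tau|\leq\frac c2|\xi|$. In that region, $|\xi||d|\lesssim|\tau|/(c^2|\xi|)$, while $|\xi||d|\leq2|\xi|/|\tau|$ in its complement. The other claims follow from $|d|\leq|\tau|/(c^2|Q_c|)$, $|d|\leq|Q_c|^{-1}+|Q_\infty|^{-1}$ and \eqref{integrals}.

For (ii), note that $|\tau|\leq2V|\xi|\leq\frac c2|\xi|$ on the support of $\chi$. There, the symbols
\[
\frac{\tau}{V|\xi|},\qquad\frac{\xi_i}{|\xi|},\qquad\frac{|\xi|^2}{Q_c},\qquad\frac{|\xi|^2}{Q_\infty},\qquad\frac\tau{Q_\infty}
\]
are bounded, together with all their derivatives with respect to $\tau\partial_\tau$ and $\xi_i\partial_{\xi_i}$. Each multiplier in (ii) is the product of $\chi$, of such symbols and of a constant. The constants are, in order, $V^2/c^2$, $V/c^2$, $V^2/c^2$, $V^3/c^2$, $V/c$ and $1$. We conclude with \ref{A:liz}.

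The $L^2_t$ bounds in (iii) follow from \eqref{formulas}, \eqref{integrals} and (i). For the bound of $\wh{j^\sharp}$ by a constant, one may also write $j^\sharp=cE-j^\flat-Z$. Finally, $\wh{B^\sharp}$ is bounded in time by the energy inequality, it vanishes at $t=0$, and $\partial_tB^\sharp=-\nabla\times(j^\sharp+Z)$. Hence $\|\wh{B^\sharp}\|^2_{L^\infty_t}\leq2\|\wh{B^\sharp}\|_{L^2_t}\|\partial_t\wh{B^\sharp}\|_{L^2_t}\lesssim|\xi|/c$.
\end{proof}

\section{Inviscid plasmas in the plane}

Choose $\gamma\in(0,10^{-3}]$ such that $1+2\gamma\leq s$ and $p_*=2/(1-\gamma)\leq p$. The data belong to $W^{1,p_*}$, so we may assume that $p=p_*$. Set
\[
\theta=\frac{5\gamma}3,\qquad\kappa=\frac{9\gamma}8,\qquad q=\frac{1000}\gamma,\qquad
\frac1{p_1}=\frac12-\frac1q,\qquad\frac1{p_2}=\frac1p-\frac1q .
\]
Then $2<p_1<p<p_2$, and we have the embeddings
\[
W^{1,p}\subset C^\gamma,\qquad H^\theta\subset H^\kappa\subset L^2\cap L^{p_2},\qquad H^{2/q}\subset L^{p_1},\qquad\dot H^{1-2/q}\subset L^q .
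\]
In this section, implicit constants depend only on $\gamma$ and on
\[
\norm{u_0}_{H^1\cap W^{1,p}}+\norm{(E_0,B_0)}_{H^{1+2\gamma}}+\norm{H_0}_{\dot H^{-1}} .
\]
They never depend on $c$, on the time $T$ or on the parameter $\varepsilon$ below. The word \emph{bounded} always refers to such a constant.

\subsection{Approximation and bootstrap}

We regularize the horizontal force only, in order to leave Ohm's law and the material derivative intact. Write $\Phi=j\times B$. We keep the last three lines of \eqref{EM} and replace the first one by
\begin{equation}\label{approx}
D_tv=-\nabla\pi+f,\qquad D_tw=g,\qquad f=J_\varepsilon P\Phi_h,\qquad g=\Phi_3,
\end{equation}
where $\div v=0$ and $\pi=(-\Delta)^{-1}\div\div(v\otimes v)$. The data are replaced by their images under $J_\varepsilon$, which does not increase their norms. We keep the notation $(u_0,E_0,B_0)$ for them.

The standard energy method gives a unique local solution belonging to every $H^m$. It extends beyond a time $T$ if $\Phi\in L^1(0,T;L^1)$. Indeed, in that case $f\in L^1(0,T;H^m)$ for all $m$, so that $v$ solves a two-dimensional Euler equation with a smooth force and stays smooth. Then $(e,H)$ solves a linear system with smooth coefficients, and after that so does $(w,F,b)$.

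We apply the decomposition of the previous section with $G$ given by \eqref{G}. With all time norms taken over $[0,T]$, define
\[
\begin{aligned}
\cN(T)={}&\|\nabla j_3^\sharp\|_{L^2H^\theta}+\|H^\sharp\|_{L^2H^{1+\theta}}+\|j_h^\sharp\|_{L^2L^q}
+\|b^\sharp\|_{L^2(H^1\cap W^{1,p_2})}+\|b^\sharp\|_{L^\infty L^q}\\
&+\norm{\nabla F}_{L^2L^2}+\norm{j_h\cdot\nabla b}_{L^1(L^2\cap L^p)}+\frac4c\norm{v}_{L^\infty C^\gamma}.
\end{aligned}
\]
Throughout Sections \ref{sec:parabolic}--\ref{sec:remainders}, we assume that
\begin{equation}\label{boot}
\cN(T)\leq1,\qquad\varepsilon^{2\gamma}c^2T\leq1,
\end{equation}
and that $c$ is large in terms of the data. Our goal is to prove that $\cN(T)\lesssim c^{-1/q}$.

\subsection{Parabolic estimates}\label{sec:parabolic}

\begin{prop}\label{apriori}
The following norms, taken over $[0,T]$, are bounded:
\begin{gather}
(u,E,B)\in L^\infty L^2,\quad(u,B)\in L^\infty L^q,\quad j\in L^2(L^2\cap L^q),\quad\nabla B\in L^2L^2,\label{b1}\\
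v\in L^\infty(H^1\cap W^{1,p}),\quad\nabla\pi\in L^\infty H^{2\gamma},\label{b2}\\
(e,H)\in L^\infty H^1,\quad H\in L^2H^{1+\theta},\quad\partial_tH=c\nabla^\perp e\in L^2H^\theta,\label{b3}\\
\nabla b^\flat\in L^2(L^{p_1}\cap L^{p_2})\cap L^4(L^{p_1}\cap L^{p_2}).\label{b4}
\end{gather}
In particular,
\begin{equation}\label{b5}
(\Phi,f,g)\in L^2(L^2\cap L^{q/2}),\qquad\partial_tv\in L^\infty L^2+L^2L^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Energy.} Since $|J_\varepsilon v-v|\leq\varepsilon^\gamma c$, we have
\[
\frac12\frac d{dt}\norm{(u,E,B)}_{L^2}^2+\norm j_{L^2}^2=\int\Phi_h\cdot(J_\varepsilon v-v)\,dx
\leq\frac12\norm j_{L^2}^2+\frac12\varepsilon^{2\gamma}c^2\norm B_{L^2}^2 .
\]
By \eqref{boot}, this bounds $(u,E,B)$ in $L^\infty L^2$ and $j$ in $L^2L^2$.

\emph{The magnetic potential.} Let $A=A_0+c\int_0^te\,dt'$, so that $H=\nabla^\perp A$ and
\[
c^{-2}\partial_t^2A+\partial_tA-\Delta A=-v\cdot\nabla A .
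\]
Multiplying by $A+2c^{-2}\partial_tA$ yields
\[
\frac d{dt}\int\Big(\frac{A^2}2+\frac{Ae}c+\frac{e^2+|H|^2}{c^2}\Big)dx+\norm{(e,H)}_{L^2}^2=-\frac2c\int e\,v\cdot\nabla A\,dx .
\]
The first integrand is nonnegative and $|v|\leq c/4$. Therefore
\begin{equation}\label{HL2}
\norm H_{L^2L^2}\lesssim1 .
\end{equation}
The same bound holds for $H^\flat=H-H^\sharp$. On the frequencies $|\xi|\geq1$, the function $\curl H^\flat=j_3-Z_3-j_3^\sharp$ is bounded in $L^2L^2$. Thus $H^\flat$ is bounded in $L^2H^1$.

\emph{The vorticity.} Define
\[
\begin{gathered}
y(t)=2+\norm{\omega_0}_{L^2\cap L^p}+\int_0^t\norm H_{L^\infty}\norm{\nabla j_3}_{L^2\cap L^p}dt',\\
m=\norm H_{L^\infty}^2+\|\nabla H^\flat\|_{L^2}^2+\|H^\sharp\|_{H^{1+\theta}}^2,\qquad X(t)=3+\int_0^ty^2m\,dt' .
\end{gathered}
\]
Since $D_t\omega=J_\varepsilon(H\cdot\nabla j_3-j_h\cdot\nabla b)$, we have $\norm\omega_{L^2\cap L^p}\leq y$. With $\beta=\gamma/(1+\gamma)$, the Gagliardo--Nirenberg inequalities give
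\[
\norm v_{L^\infty}\lesssim y^{1-\beta},\qquad
\|\nabla H^\flat\|_{L^p}\lesssim\|\nabla H^\flat\|_{L^2}^{1-\beta}\|\nabla^2H^\flat\|_{L^p}^\beta .
\]
Consequently, for any $\eta>0$,
\[
\norm{\nabla G_3}_{L^2\cap L^p}\leq\eta\|\nabla^2H^\flat\|_{L^p}+C_\eta\,y\sqrt m .
\]
We apply the maximal regularity estimate \ref{A:heat} to $\partial_tH^\flat-\Delta H^\flat=-\nabla^\perp G_3$ and take $\eta$ small. As $j_3=\curl H^\flat+Z_3+j_3^\sharp$, we obtain
\begin{equation}\label{maxreg}
\int_0^t\|(\nabla^2H^\flat,\nabla G_3,\nabla j_3)\|_{L^2\cap L^p}^2\,dt'\lesssim X(t).
\end{equation}
Integrating $(y^2)'\leq y^2m+\norm{\nabla j_3}_{L^2\cap L^p}^2$ now shows that $y^2\lesssim X$. Hence $(\log X)'\lesssim m$.

To estimate $m$, we use the argument of Brezis and Gallou\"et \cite{BG}. Cutting the frequencies of $H^\flat$ at $X^{-1}$ and $X$, we find
\[
m\lesssim\|\nabla H^\flat\|_{L^2}^2\log X+X^{-2}\|\nabla^2H^\flat\|_{L^2}^2+\|H^\flat\|_{L^2}^2+\|H^\sharp\|_{H^{1+\theta}}^2 .
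\]
The function $\Psi(t)=1+\int_0^t\|\nabla^2H^\flat\|_{L^2}^2dt'$ satisfies $\Psi\lesssim X$. So the second term is $O(\Psi'/\Psi^2)$, and the last three terms have bounded integrals. Gr\"onwall's lemma, applied to $\log X$, gives $X\lesssim1$, and then $\int_0^Tm\,dt\lesssim1$.

This proves the bounds on $v$ in \eqref{b2} and on $H$ in $L^2H^{1+\theta}\subset L^2L^\infty$. By \eqref{maxreg} and the $H^1$ energy estimate for $(e,H)$, which reads
\[
\frac d{dt}\norm{\nabla(e,H)}_{L^2}^2+\norm{c\nabla e}_{L^2}^2\leq\norm{\nabla G_3}_{L^2}^2,
\]
we also control $(e,H)$ in $L^\infty H^1$ and $\partial_tH$ in $L^2L^2$. Finally, $\nabla\pi$ is bounded in $L^\infty L^2$, and $\Delta\pi=-\sum_{i,l}\partial_iv_l\partial_lv_i$ is bounded in $L^\infty L^{p/2}$. The embedding $\dot W^{1,p/2}\subset\dot H^{2\gamma}$ completes the proof of \eqref{b2}.

\emph{The vertical components.} The equation for $b^\flat$ is
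\[
\partial_tb^\flat-\Delta b^\flat=\curl G_h=-v\cdot\nabla b^\flat+\div(wH-vb^\sharp),
\]
and $wH-vb^\sharp$ is bounded in $L^2L^2$. The energy estimate bounds $\nabla b^\flat$, hence $\nabla b$, in $L^2L^2$. Next, for any divergence-free field $z$, one has
\begin{equation}\label{curlform}
P(bz^\perp)=\nabla^\perp\Delta^{-1}(z\cdot\nabla b).
\end{equation}
By Sobolev's inequality, it follows that
\[
\norm{G_h}_{L^q}\lesssim\norm w_{L^q}\norm H_{L^\infty}+\norm v_{L^q}\norm{\nabla b}_{L^2}.
\]
Since $j_h=-\nabla^\perp b^\flat+Z_h+j_h^\sharp$, the estimate \ref{A:heat} yields
\[
\int_0^t\|(\nabla b^\flat,j_h)\|_{L^q}^2dt'\lesssim1+\int_0^t\norm w_{L^q}^2\norm H_{L^\infty}^2dt' .
\]
On the other hand, $\norm{w(t)}_{L^q}\lesssim1+\norm{j_h}_{L^2(0,t;L^q)}$ by the equation for $w$. Gr\"onwall's lemma therefore bounds $w$ in $L^\infty L^q$ and $(\nabla b^\flat,j_h,G_h)$ in $L^2L^q$. Testing the heat equation against $|b^\flat|^{q-2}b^\flat$ gives $\frac d{dt}\|b^\flat\|_{L^q}^2\lesssim\norm{G_h}_{L^q}^2$, so $b$ is bounded in $L^\infty L^q$. We have proved \eqref{b1}, and \eqref{b5} follows.

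The first bound in \eqref{b4} is obtained by interpolation. For the second one, Ladyzhenskaya's inequality bounds $B$ in $L^4L^4$. Then $G_h$ is bounded in $L^4(L^{p_1}\cap L^{p_2})$, and we apply \ref{A:heat}.

\emph{The time derivative of $H$.} We have $ce=a+Z_3+j_3^\sharp$, where $a=j_3^\flat-G_3$ solves
\[
\partial_ta-\Delta a=-\partial_tG_3,\qquad a(0)=\curl H_0-v_0^\perp\cdot H_0\in H^\theta .
\]
The source $\partial_tG_3=\partial_tv^\perp\cdot H+v^\perp\cdot\partial_tH$ is bounded in $L^2L^2$. Indeed, $\partial_tv=f-P(v\cdot\nabla v)$ is bounded in $L^2L^4+L^\infty L^2$, and $H$ in $L^\infty L^4\cap L^2L^\infty$. Thus $\nabla a$ is bounded in $L^2(\dot H^\theta+\dot H^1)$. It is also bounded in $L^2L^2$, by \eqref{maxreg}, and hence in $L^2H^\theta$. This completes the proof of \eqref{b3}.
\end{proof}

\subsection{The Lorentz force along trajectories}

The next estimate loses a power of $c$, which will be removed by interpolation.

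\begin{lem}\label{force}
Let $1/r_1=0.52$. On $[0,T]$, one has
\[
\norm{(f,g)}_{L^\infty L^{r_1}}+\norm{D_t(f,g)}_{L^1L^{r_1}+L^\infty L^{r_1}}\lesssim c^2 .
\]
\end{lem}

\begin{proof}
The first bound follows from $\norm j_{L^\infty L^2}\lesssim c$ and $\norm B_{L^\infty L^{50}}\lesssim1$. By Maxwell's equations,
\[
cD_tE=c^2(\nabla\times B-j)+cv\cdot\nabla E,\qquad D_tB=-c\nabla\times E+v\cdot\nabla B,
\]
and both are $O(c^2)$ in $L^2L^2$. Moreover, $D_tu=(f-\nabla\pi,g)$ is bounded in $L^2L^2+L^\infty L^2$, and $u$, $B$, $u\times B$ are bounded in $L^\infty L^{100}$. By the commutator estimate \ref{A:comm},
\[
D_tG=P(D_tu\times B+u\times D_tB)+[v\cdot\nabla,P](u\times B)
\]
is therefore $O(c^2)$ in $L^2L^{r_2}+L^\infty L^{r_2}$, where $1/r_2=0.51$. Since $j$ is bounded in $L^2L^{50}$, we deduce that
\[
D_t\Phi=(cD_tE+D_tG)\times B+j\times D_tB
\]
is $O(c^2)$ in $L^1L^{r_1}+L^\infty L^{r_1}$. Here we used that $L^2_t\subset L^1_t+L^\infty_t$. Finally, $D_tf=J_\varepsilon PD_t\Phi_h+[v\cdot\nabla,J_\varepsilon P]\Phi_h$, and the commutator is bounded in $L^2L^{r_1}$ by \ref{A:comm} and \eqref{b5}.
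\end{proof}

\subsection{The fast part of the source}\label{sec:fast}

To use the Fourier transform in time, we extend the unknowns beyond $T$. We continue $(v,w)$ by solving \eqref{approx} with $f=g=0$ for $t>T$, and we set $u=u_0$ for $t<0$. The Lebesgue norms of $\omega$ and $w$ and the energy are conserved for $t>T$. So the bounds on $u$, $\pi$ and $\partial_tv$ in Proposition \ref{apriori} hold for all positive times.

The magnetic field is extended by reflection. Let
\[
\ell(t)=\max\{0,T-|t-T|\},\qquad\wt H(t)=H(\ell(t)),
\]
and let $\psi(t)$ be a fixed smooth profile, translated so that $\psi=1$ for $t\leq T$ and $\psi=0$ for $t\geq T+1$. On $[0,T+1]$, the field $\wt H$ is continuous in time, and it satisfies the same bounds \eqref{b3} as $H$. Its time derivative may jump at $T$ and $2T$. From $\partial_tH=c\nabla^\perp e$ and $\partial_t^2H=c^2\nabla^\perp(\curl H-j_3)$, we get
\begin{equation}\label{Htt}
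\|\partial_t\wt H\|_{L^\infty L^2}\lesssim c,\qquad\|\partial_t^2\wt H\|_{L^2H^{-1}}\lesssim c^2\quad\text{away from the jumps}.
\end{equation}
The sources that involve $H$ are now extended as
\[
Y_3=\one_{t>0}\,\psi\,v^\perp\cdot\wt H,\qquad Y_h=\one_{t>0}\,\psi\,w\wt H^\perp .
\]
Note that $Y_3$ is bounded in $L^2H^1$ and $Y_h$ in $L^2(L^2\cap L^q)$. Let $\Gamma$ be the Fourier projection onto $\{|\tau|\geq V|\xi|\}$, and let $\Gamma_N$ be its restriction to $|\xi|\sim N$. The following result is the core of the proof.

\begin{prop}\label{fast}
One has
\[
\norm{\Gamma Y_3}_{L^2(\dot H^1\cap\dot H^{1+\theta})}+\norm{\Gamma Y_h}_{L^2(\dot H^1\cap\dot H^{1+\kappa})}\lesssim c^{-1/4}.
\]
\end{prop}

\begin{proof}
We call \emph{coefficient of degree $n$} a function $\rho=\mu$ or $\rho=\mu w$, where $\mu$ is a monomial in $(v_1,v_2)$ of degree at most $n$. By \eqref{approx}, $D_t\rho$ is a sum of at most $n+1$ terms $\rho'\partial_i\pi$, $\rho'f_i$ and $\rho'g$, up to signs, where $\rho'$ is again a coefficient of degree $n$. If $\rho$ does not contain $w$, neither does $\rho'$. Every estimate below which involves a coefficient of degree $n$ holds with a factor $C^n$, where $C\lesssim1$. Since $V=\sqrt c$ is much larger than $C$, these factors are summable in \eqref{series}, and we omit them.

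\emph{First application of Lemma \ref{nonres}.} Let $Y$ be $Y_3$ or $Y_h$. Then
\[
D_t(v^{\otimes k}Y)=v_0^{\otimes k}Y(0^+)\,\delta_{t=0}+z_k .
\]
Each entry of $z_k$ is a sum of $O(k+1)$ terms, supported in $\{t\geq0\}$, of the types
\[
\text{(a) }\rho H_lf_i\text{ or }\rho H_lg,\qquad
\text{(b) }\rho\psi\wt H_l\partial_i\pi,\qquad
\text{(c) }\rho\psi D_t\wt H_l,\qquad
\text{(d) }\rho\psi'\wt H_l,
\]
where $\rho$ is a coefficient of degree $k+1$. When $Y=Y_3$, it does not contain $w$.

The function $v_0^{\otimes k}Y(0^+)$ is bounded in $H^1$, because $u_0$ and $H_0$ are bounded in $H^1\cap L^\infty$. For $1\leq\alpha\leq1+\theta$, integrating $\tau^{-2}$ over $|\tau|\geq V|\xi|$ shows that the Dirac masses contribute $O(V^{-1/2})=O(c^{-1/4})$ to $\norm{\Gamma Y}_{L^2\dot H^\alpha}$. The other terms contribute at most
\[
V^{-1}\sum_kV^{-k}\norm{\Gamma z_k}_{L^2\dot H^{\alpha-1}} .
\]
As $24\gamma\leq\frac14$, it is enough to prove, for each term $z$ of type (a)--(d), that
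\begin{equation}\label{claim}
\norm{\Gamma z}_{L^2H^\kappa}\lesssim c^{24\gamma},
\end{equation}
and that the same holds with $\theta$ in place of $\kappa$ when $\rho$ does not contain $w$.

All these terms are bounded in $L^2L^2$. For (a), this follows from \eqref{b5}. For (b) and (c), we use that $w\in L^\infty L^q$, $\nabla\pi\in L^\infty L^{p_1}$, $\wt H\in L^2L^\infty$ and $D_t\wt H\in L^2L^{p_1}$. In other words,
\begin{equation}\label{first}
D_t(\rho\psi\wt H)\ \text{ and }\ D_t(\rho\psi'\wt H)\ \text{ are bounded in }L^2L^2\text{ on }\{t>0\}.
\end{equation}
If $\rho$ does not contain $w$, the terms (b), (c) and (d) are bounded in $L^2H^\theta$ by \eqref{b2}, \eqref{b3} and \ref{A:prod}. There remain the terms (a), and the terms (b)--(d) with $\rho=\mu w$.

\emph{Second application of Lemma \ref{nonres}.} Fix a dyadic number $N\geq1$, and set $\Lambda=N^{3/4}$ and $1/r=0.53$. For each remaining term we will write $z=z'+z''$, where
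\begin{gather}
\norm{z'}_{L^2L^2}\lesssim N^{-6\gamma/5},\label{split1}\\
D_tz''=\nu'+\nu'',\qquad\norm{\nu'}_{L^2(L^2+L^r)}\lesssim c^2\Lambda,\qquad\norm{\nu''}_{\mathcal ML^r}\lesssim c^2,\label{split2}
\end{gather}
and where $z'=0$ in case (a). Multiplying $z''$ by a monomial in $v$ only changes the coefficient $\rho$. So \eqref{split2} also applies to the entries of $v^{\otimes k}z''$. By \eqref{series} and \eqref{gain},
\[
\norm{\Gamma_Nz''}_{L^2L^2}\lesssim c^2N^{0.06}\big(N^{-1}\Lambda+N^{-1/2}\big)\lesssim c^2N^{-1/6}.
\]
Since $z''$ is also bounded in $L^2L^2$, it follows that $\norm{\Gamma_Nz''}_{L^2L^2}\lesssim c^{24\gamma}N^{-2\gamma}$. Summing over $N$ and recalling that $\kappa<\frac{6\gamma}5$ and $\theta<2\gamma$, we obtain \eqref{claim} in the required form.

We now verify \eqref{split1} and \eqref{split2}. We will use that $\rho\psi\wt H$ is bounded in $L^2L^a\cap L^\infty L^a$ for $2\leq a\leq100$.

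\emph{Type (a).} Take $z''=z=\rho H_l\varphi$, where $\varphi$ is $f_i$ or $g$. The term $D_t(\rho H_l)\varphi$ is bounded in $L^1L^r$ by \eqref{first} and \eqref{b5}. By Lemma \ref{force}, the term $\rho H_lD_t\varphi$ is $O(c^2)$ in $L^1L^r+L^2L^r$, and the jumps at $0$ and $T$ are $O(c^2)$ in $L^r$.

\emph{Type (b).} Take $z''=\one_{t>0}\rho\psi\wt H_l\,S_\Lambda\partial_i\pi$. Then \eqref{split1} follows from
\[
\norm{(1-S_\Lambda)\nabla\pi}_{L^\infty L^{p_1}}\lesssim\Lambda^{-2\gamma+2/q}.
\]
By \eqref{first} and Bernstein's inequality, $D_t(\rho\psi\wt H_l)S_\Lambda\partial_i\pi$ is $O(\Lambda)$ in $L^2L^r$. Since $\partial_tv$ is bounded in $L^2L^2+L^\infty L^2$, so is $\partial_t\pi$. Hence $D_tS_\Lambda\partial_i\pi$ is $O(\Lambda)$ in that space, and its product with $\rho\psi\wt H_l$ is $O(\Lambda)$ in $L^2L^r$. The jump at $t=0$ is bounded in $L^r$.

\emph{Type (c).} Take $z''=\one_{t>0}\rho\psi h$, where $h=D_tS_\Lambda\wt H_l$. Then \eqref{split1} follows from
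\[
\|(1-S_\Lambda)(\partial_t\wt H,\nabla\wt H)\|_{L^2L^{p_1}}\lesssim\Lambda^{-\theta+2/q}\leq N^{-6\gamma/5}.
\]
The function $h$ is bounded in $L^2L^2$, it is $O(\Lambda)$ in $L^2L^\infty$, and it is $O(c)$ in $L^\infty L^2$ by \eqref{Htt}. Recall that $\rho=\mu w$ is bounded in $L^\infty(L^2\cap L^q)$. The jumps of $z''$, at $0$, $T$ and $2T$, are thus $O(c)$ in $L^r$. In $hD_t(\rho\psi)$, the terms containing $\nabla\pi$ or $\psi'$ are $O(\Lambda)$ in $L^2L^r$, and those containing $f$ or $g$ are bounded in $L^1L^r$. Finally, away from the jumps,
\[
D_th=S_\Lambda\partial_t^2\wt H_l+2v\cdot\nabla S_\Lambda\partial_t\wt H_l+(v\otimes v):\nabla^2S_\Lambda\wt H_l+(f-\nabla\pi)\cdot\nabla S_\Lambda\wt H_l .
\]
This is $O(c^2\Lambda)$ in $L^2L^2$, by \eqref{Htt} and because $\nabla S_\Lambda\wt H$ is $O(\Lambda)$ in $L^2L^\infty\cap L^\infty L^\infty$. Hence $\rho\psi D_th$ is $O(c^2\Lambda)$ in $L^2L^r$.

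\emph{Type (d).} Take $z''=z$, which has no jump, and use \eqref{first}.
\end{proof}

\subsection{Control of the remainders}\label{sec:remainders}

\begin{prop}\label{improve}
Under \eqref{boot}, and for $c$ large, one has $\cN(T)\lesssim c^{-1/q}$.
\end{prop}

\begin{proof}
The first six terms of $\cN(T)$ are norms of functions which, by \eqref{formulas}, depend linearly on the data and on $G$. On $[0,T]$, we have
\[
G=(0,Y_3)+(PY_h,0)+(G^*,0),\qquad G^*=-P(bv^\perp).
\]
We estimate these contributions one at a time. We will use that, by Lemma \ref{symbols}(i) and the Cauchy--Schwarz inequality in $\tau$, any $S\in L^2L^2$ satisfies
\begin{equation}\label{sup}
\|\mathcal F^{-1}(d\wh S)\|_{L^\infty L^q}\lesssim\sup_\xi\Big(|\xi|^{1-\frac2q}\norm d_{L^2_\tau}\Big)\norm S_{L^2L^2}\lesssim c^{-2/q}\norm S_{L^2L^2}.
\end{equation}

\emph{The data.} By Lemma \ref{symbols}(iii), their contribution is $O(c^{-1/q})$, since $(E_0,B_0)\in H^{1+2\gamma}$ and $2\gamma-\theta\geq1/q$.

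\emph{The source $Y_3$.} It only contributes to $j_3^\sharp$ and $H^\sharp$, through the symbols $\tau d$ and $\xi d$. If $|\tau|\leq V|\xi|$, then
\[
|\tau d|\lesssim c^{-1}\min\{1,V/|\xi|\},\qquad(1+|\xi|)|\xi||d|\lesssim c^{-1}.
\]
As $Y_3$ is bounded in $L^2H^1$, these frequencies contribute $O(c^{-1/2})$. On the other frequencies, we combine $|\tau d|\leq2$ and $|\xi||d|\lesssim c^{-1}$ with Proposition \ref{fast}, and we obtain $O(c^{-1/4})$.

\emph{The source $PY_h$.} We split it by means of $\chi$. For the slow part, Lemma \ref{symbols}(ii) shows that the contributions to $j_h^\sharp$, $b^\sharp$, $\nabla b^\sharp$, $\partial_tb^\sharp$ and $\nabla F$ are $O(c^{-1/2})$ in $L^2(L^2\cap L^q)$. The bounds on $b^\sharp$ and $\partial_tb^\sharp$ also control $b^\sharp$ in $L^\infty L^q$.

The fast part is supported in $\{|\tau|\geq V|\xi|\}$. By Proposition \ref{fast} and interpolation, it is bounded in $L^2H^{1+\kappa}$ and is $O(c^{-1/8})$ in $L^2\dot H^{1-2/q}$. By Lemma \ref{symbols}(i), it contributes $O(c^{-1/8})$ to $j_h^\sharp$ in $L^2L^q$, and $O(c^{-1})$ to $b^\sharp$ in $L^2H^{1+\kappa}$ and to $\nabla F$ in $L^2L^2$. Its contribution to $b^\sharp$ in $L^\infty L^q$ is handled by \eqref{sup}.

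\emph{The source $G^*$: lower-order norms.} We first extend $G^*$ by zero outside $[0,T]$. Its curl $S=-\one_{[0,T]}v\cdot\nabla b$ is bounded in $L^2L^2$. By Lemma \ref{symbols}(i) and \eqref{sup}, this takes care of $b^\sharp$ in $L^2H^1\cap L^\infty L^q$ and of $\nabla F$.

The contribution to $j_h^\sharp$ has a Fourier transform of modulus $|\tau d||\wh S|/|\xi|$, and we measure it in $L^2\dot H^{1-2/q}$. The frequencies $|\xi|\geq V$ give $O(V^{-2/q})=O(c^{-1/q})$. For $|\xi|\leq V$, we view it as the multiplier $d$ applied to $\partial_tG^*$. This derivative consists of two Dirac masses, with coefficients bounded in $L^2$, and, by \eqref{curlform}, of the function
\[
-P(\partial_tb\,v^\perp)-P(bf^\perp)+\nabla^\perp\Delta^{-1}\big(P(v\cdot\nabla v)\cdot\nabla b\big)\qquad\text{on }[0,T].
\]
The first two terms are $O(c)$ in $L^2L^2$, because $\partial_tb=-c\curl F$. The product $P(v\cdot\nabla v)\cdot\nabla b$ is bounded in $L^2L^1$, so the low frequencies of the third term are $O(V)$ in $L^2\dot H^{1-2/q}$. Since $|d|\leq c^{-2}$ and $\norm d_{L^2_\tau}\lesssim c^{-1}$, the frequencies $|\xi|\leq V$ contribute $O(V/c)$.

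\emph{The source $G^*$: the norm of $b^\sharp$ in $L^2H^{1+\kappa}$.} Here we need another extension of $S$. Let $b^{(1)}$ be the magnetic field generated on $\R\times\R^2$ by the source $PY_h$, with zero data, and let $b^{(2)}=b-b^{(1)}$ on $[0,T]$. Split $b^{(1)}=b'+b''$ according to $1=\chi+(1-\chi)$. By Lemma \ref{symbols}(ii), $\nabla b'$ is bounded in $L^2(L^2\cap L^4)$. By Proposition \ref{fast}, and since $|\xi|/|Q_c|\leq V^{-1}$ on the support of $1-\chi$, the function $\nabla b''$ is bounded in $L^2H^\kappa$. In particular, $\nabla b^{(2)}$ is bounded in $L^2(0,T;L^2)$. We set
\[
\wt S=-v\cdot\nabla b^{(1)}-\one_{t>0}\,\psi\,v\cdot\nabla b^{(2)}(\ell(t)),\qquad
K=\|\nabla b^{(2)}\|_{L^2(0,T;H^\kappa)}<\infty .
\]
The function $\wt S$ equals $S$ for $t\leq T$ and is bounded in $L^2L^2$. Let $\Gamma'$ be the projection onto $\{|\tau|\geq\frac c2|\xi|\}$. We claim that
\begin{equation}\label{drift}
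\|\Gamma'\wt S\|_{L^2H^\kappa}\lesssim1+K .
\end{equation}
For the terms containing $b''$ and $b^{(2)}$, this follows from \ref{A:prod} and $b^{(2)}(0)=b_0$. To treat $v\cdot\nabla b'$, let $N\geq1$ and let $v_N$ be a smooth truncation of $v$ to the frequencies $|\tau|,|\xi|\leq N$. The spectrum of $b'$ lies in $\{|\tau|\leq2V|\xi|\}$. So, on $\{\frac N2\leq|\xi|\leq2N\}$, the spectrum of $v_N\cdot\nabla b'$ satisfies $|\tau|\leq6VN+N<\frac c4N$, and it does not meet the cone defining $\Gamma'$. Moreover, the bounds on $\nabla v$ and $\partial_tv$ give $\norm{v-v_N}_{L^\infty L^2}\lesssim N^{-1/2}$, whence $\norm{v-v_N}_{L^\infty L^4}\lesssim N^{-1/4}$. The dyadic block of $\Gamma'(v\cdot\nabla b')$ at frequency $N$ is therefore $O(N^{-1/4})$ in $L^2L^2$. This proves \eqref{drift}.

On $[0,T]$, the function $b^{(2)}$ is the sum of $\mathcal F^{-1}(Q_c^{-1}\mathcal F\wt S)$ and of the contribution of the data. The gradient of the latter is bounded in $L^2H^\kappa$, by Lemma \ref{symbols}(iii). We have $|\xi|/|Q_c|\leq2/c$ on the cone of $\Gamma'$ and $|\xi|/|Q_c|\lesssim|\xi|^{-1}$ off it. The frequencies $|\xi|\leq1$ of $\nabla b^{(2)}$ have already been controlled. Thus
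\[
K\lesssim1+c^{-1}(1+K),
\]
so that $K\lesssim1$ for $c$ large. Finally, $|\xi||d|\lesssim c^{-1}$ everywhere and $|\xi||d|\lesssim|\xi|^{-1}$ off the cone. By \eqref{drift}, the contribution of $\wt S$ to $\nabla b^\sharp$ is $O(c^{\kappa-1})$ in $L^2H^\kappa$.

\emph{The last two terms of $\cN(T)$.} Since $j_h^\flat=-\nabla^\perp b^\flat$ is orthogonal to $\nabla b^\flat$, we have
\[
j_h\cdot\nabla b=Z_h\cdot\nabla b^\flat+j_h^\sharp\cdot\nabla b^\flat+j_h\cdot\nabla b^\sharp .
\]
Now $\norm{Z}_{L^{4/3}L^q}\lesssim c^{-1/2}$. We have just shown that $j_h^\sharp$ is $O(c^{-1/q})$ in $L^2L^q$, and that so is $\nabla b^\sharp$ in $L^2(L^{p_1}\cap L^{p_2})$. By H\"older's inequality, \eqref{b1} and \eqref{b4}, each of the three products is $O(c^{-1/q})$ in $L^1(L^2\cap L^p)$. The last term of $\cN(T)$ is $O(c^{-1})$ by \eqref{b2}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

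The function $\cN$ is continuous on the interval of existence of the approximate solution, and $\cN(0)\lesssim c^{-1}$. Choose $c_0$ so large that, for $c>c_0$, one has $\cN(0)\leq\frac12$ and Proposition \ref{improve} improves \eqref{boot} to $\cN(T)\leq\frac12$. The energy bound controls $\Phi$ in $L^2L^1$, so the continuation criterion applies. Therefore the approximate solution exists and satisfies Proposition \ref{apriori} on $[0,\varepsilon^{-2\gamma}c^{-2}]$.

Fix $c>c_0$ and let $\varepsilon\to0$. Locally in time, $(v,B)$ is bounded in $L^2H^1$ and its time derivative is bounded in $L^2L^2$. By the Aubin--Lions lemma and a diagonal extraction, $(v,B)$ converges strongly in $L^2_{\rm loc}$, while $w$, $E$ and $j$ converge weakly. The products $v\otimes u$, $j\times B$ and $u\times B$ are bounded in $L^2L^2$, locally in time, and each of them has a strongly convergent factor. They converge weakly to the expected limits, and so do their images under $P$ and $J_\varepsilon P$. The limit is a global weak solution of \eqref{EM}, weakly continuous in $L^2$, which attains the initial data. The bounds \eqref{bounds} follow from Proposition \ref{apriori}.

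There remains to check \eqref{energy}. Since $\partial_tv\in L^2_{\rm loc}L^2$ and $v\in L^\infty(H^1\cap L^\infty)$, we have $\frac12\frac d{dt}\norm v_{L^2}^2=\int\Phi_h\cdot v\,dx$. Since $\nabla v\in L^\infty L^2$ and $w\in L^\infty L^4$, the commutator $[v\cdot\nabla,J_\delta]w$ tends to zero in $L^1_{\rm loc}L^{4/3}$ as $\delta\to0$, by \ref{A:comm} and a density argument. Hence $\frac12\frac d{dt}\norm w_{L^2}^2=\int\Phi_3w\,dx$. Maxwell's equations are linear with the source $j\in L^2L^2$, and they give
\[
\frac12\frac d{dt}\norm{(E,B)}_{L^2}^2=-\int cE\cdot j\,dx=-\norm j_{L^2}^2-\int\Phi\cdot u\,dx .
\]
Adding the three identities yields \eqref{energy}. The $L^2$ norm is thus continuous in time, and weak continuity implies strong continuity. \qed

\begin{rem}
The hypothesis $H_0\in\dot H^{-1}$ was only used to obtain \eqref{HL2}. On a given finite interval, this bound follows from the energy, with a constant depending on the length of the interval. This justifies the first remark after Theorem \ref{main}.
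\end{rem}

\appendix

\section{Classical estimates}\label{app}

\begin{enumerate}
\renewcommand{\theenumi}{(A\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\item\label{A:heat} \emph{Maximal regularity} \cite{KW}. Let $1<a,r<\infty$. If $\partial_tz-\Delta z=h$ and $z(0)=0$, then
\[
\|\nabla^2z\|_{L^a(0,t;L^r)}\lesssim\norm h_{L^a(0,t;L^r)},
\]
uniformly in $t$. If $h=\div k$, it follows that $\norm{\nabla z}_{L^aL^r}\lesssim\norm k_{L^aL^r}$. For the initial data, we combine Sobolev embeddings with
\[
\norm{\nabla\exp(t\Delta)z_0}_{L^2\dot H^\alpha}\lesssim\norm{z_0}_{\dot H^\alpha},\qquad
\norm{\nabla\exp(t\Delta)z_0}_{L^4\dot H^\alpha}\lesssim\norm{z_0}_{\dot H^{\alpha+1/2}},
\]
which follow from Plancherel's theorem.

\item\label{A:liz} \emph{Multipliers on mixed-norm spaces} \cite{Liz}. Let $M(\tau,\xi)$ be smooth away from the coordinate planes, and suppose that
\[
\big|(\tau\partial_\tau)^{n_0}(\xi_1\partial_{\xi_1})^{n_1}(\xi_2\partial_{\xi_2})^{n_2}M\big|\leq K
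\qquad\text{for all }n_0,n_1,n_2\in\{0,1\}.
\]
Then $M$ is a Fourier multiplier on $L^aL^r$, for $1<a,r<\infty$, of norm at most $C_{a,r}K$.

\item\label{A:comm} \emph{Commutators.} If $\div v=0$, $2<a<\infty$ and $\frac1r=\frac12+\frac1a$, then
\[
\norm{[v\cdot\nabla,P]z}_{L^r}+\norm{[v\cdot\nabla,J_\varepsilon]z}_{L^r}\lesssim\norm{\nabla v}_{L^2}\norm z_{L^a},
\]
uniformly in $\varepsilon$. The first bound is Calder\'on's commutator theorem \cite{Cal}, and the second one is the commutator lemma of DiPerna and Lions \cite{DL}. Together, they give the same bound for $[v\cdot\nabla,J_\varepsilon P]$.

\item\label{A:prod} \emph{Products.} If $p>2$ and $0\leq\alpha\leq1$, then $\norm{\varphi z}_{H^\alpha}\lesssim\norm\varphi_{W^{1,p}}\norm z_{H^\alpha}$ on $\R^2$. The cases $\alpha=0$ and $\alpha=1$ follow from H\"older's and Sobolev's inequalities, and the others from interpolation.
\end{enumerate}

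\end{document}
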